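# Exact criteria for cofibrancy and strictification of generalized algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida's categorical model structure on generalized algebraic theories shows that, for cofibrant theories, weak morphisms can be strictified and the tensor product has the intended semantics. We determine the cofibrations of this model structure, and replace cofibrancy in these statements by necessary and sufficient conditions.

A theory is cofibrant exactly when its presheaf of sorts is projective. All weak morphisms out of it can be strictified exactly when each connected component of its category of sorts is coherently pulled back from one display map. An arbitrary colimit or tensor product agrees with its derived version exactly when an explicit diagram of display maps has trivial monodromy. It follows that the theories whose set-valued models are all strictifiable are precisely those at which the model structure is left proper. They are also precisely those whose tensor product with every cofibrant theory is the derived one.

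We also show that the model structure is Lack's model structure for a finitary 2-monad, and answer a question of Almeida on van Kampen colimits in the negative.

## 1 Introduction

Cartmell's generalized algebraic theories (gats) [Car86] are algebraic theories with dependent sorts. They may contain equations between sorts, and such equations have two readings. Consider the following theory from [BH25]:

$$
\vdash X\ \mathsf{sort},\qquad x:X\vdash f(x):X,\qquad x:X\vdash Y(x)\ \mathsf{sort},\qquad x:X\vdash Y(f(x))\equiv Y(x)\ \mathsf{sort}.
$$

In a model valued in families of sets, $Y(f(x))$ and $Y(x)$ are the same set. In a set-valued model of the syntactic category, they are only related by a chosen bijection. Going around a periodic orbit of $f$ may then give a nontrivial permutation.

Almeida [Alm26b] compares the two readings by means of a model structure. Gats are equivalent to contextual categories, which form a category $\mathrm{Cont}$ under *strict* morphisms. Each contextual category $\mathcal A$ has an underlying rooted display map category $\mathcal A_w$ in the sense of Taylor [Tay99]; we abbreviate this notion to *dmc*. A *weak* morphism is a functor preserving display maps, their pullbacks, and terminal objects.

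The main theorem of [Alm26b] gives $\mathrm{Cont}$ a monoidal, $\mathrm{Cat}$-enriched model structure presenting the $(2,1)$-category of dmcs. Its cofibrant objects are the retracts of theories without sort equations. Weak morphisms out of a cofibrant theory are isomorphic to strict ones, and the tensor product of two cofibrant theories presents the tensor product of their dmcs.

In these results cofibrancy is only a sufficient condition. Moreover, [Alm26b] gives no intrinsic test for it: that paper characterizes the smaller class of theories presentable without sort equations, and gives a necessary condition for cofibrancy. Our aim is to supply exact conditions throughout.

For a contextual category $\mathcal A$, let $\mathrm{Ty}_{\mathcal A}$ be its presheaf of sorts. The category of elements $\mathbf D(\mathcal A)=\int\mathrm{Ty}_{\mathcal A}$ consists of the strict display maps and distinguished squares. For a dmc $\mathcal C$, let $\mathbf D_w(\mathcal C)$ be the category of display maps and pullback squares. We write $\iota_{\mathcal A}:\mathbf D(\mathcal A)\to\mathbf D_w(\mathcal A_w)$ for the inclusion.

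**Definition 1.1.** A *diagram in* a dmc $\mathcal C$ is a functor $\chi:D\to\mathbf D_w(\mathcal C)$ with $D$ small. Write $t(d)$ for the codomain of $\chi(d)$. For $c\in\mathcal C$, let $c\downarrow\chi$ be the comma category of pairs $(d,\ f:c\to t(d))$.

An arrow $(d,f)\to(d',f')$ induces an isomorphism $f^*\chi(d)\cong f'^*\chi(d')$ over $c$. A closed zigzag in $c\downarrow\chi$ therefore induces an automorphism, its *monodromy*. The diagram is *loop-free* if all monodromies, for all $c$, are identities.

For $\mathcal C=\mathrm{Set}$ it suffices to take $c=1$, and we recover Almeida's notion. He proved that a set-valued model $M$ of $\mathcal A$ is isomorphic to a family-valued one if and only if $M\iota_{\mathcal A}$ is loop-free [Alm26b, Th. 6.12].

**Definition 1.2.** A contextual category is *strictifying* if every weak morphism from it to a contextual category is isomorphic to a strict one. It is *Set-strictifying* if each of its set-valued models is isomorphic to a family-valued one.

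**Theorem 1.3.** The categorical model structure on $\mathrm{Cont}$ has the following properties.

1. A strict morphism $F:\mathcal A\to\mathcal B$ is a cofibration if and only if $F_!\mathrm{Ty}_{\mathcal A}\to\mathrm{Ty}_{\mathcal B}$ is a coproduct inclusion with projective complement. In particular, $\mathcal A$ is cofibrant if and only if each connected component of $\mathbf D(\mathcal A)$ has a cocone in $\mathbf D(\mathcal A)$.
2. $\mathcal A$ is strictifying if and only if each connected component of $\mathbf D(\mathcal A)$ has a cocone in $\mathbf D_w(\mathcal A_w)$.
3. A colimit of arbitrary theories is a homotopy colimit if and only if their sorts form a loop-free diagram in the homotopy colimit. A tensor product of arbitrary theories is the derived one if and only if the diagram of gap maps (§4.3) is loop-free.
4. The following conditions on $\mathcal B$ are equivalent:
   - $\mathcal B$ is Set-strictifying;
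   - weak equivalences with codomain $\mathcal B$ remain weak equivalences after pushout along cofibrations;
   - $\mathcal A\otimes\mathcal B$ is the derived tensor product for every cofibrant $\mathcal A$.
5. It is Lack's model structure on the strict algebras for a finitary 2-monad.

We will also see that the inclusions

$$
\{\text{cofibrant}\}\subsetneq\{\text{strictifying}\}\subsetneq\{\text{Set-strictifying}\}
$$

are proper. Thus (2) and (4) strictly extend Propositions 5.11 and 7.6 of [Alm26b]. Part (1) proves the converse of Remark 4.11 there, and (5) carries out a suggestion made in its introduction.

Several ingredients come from earlier work. The existence part of Lemma 2.3 is Almeida's local strictification; what we add is a uniqueness statement. Obtaining strict substitution from a cocone is the universe method of Voevodsky [Voe15] and Lumsdaine–Warren [LW15]. Bocquet used familial representability of sorts in freely generated models for strictification [Boc21]. He also used an acyclicity condition, in the presence of identity types, to prove conservativity of strict equalities [Boc20], and part (3) is in that spirit. The distinction between (1) and (2) is the one between flexible and semiflexible algebras [BKP89].

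### Organization of the text

- Section 2 describes strict morphisms as weak morphisms with additional data.
- Section 3 proves parts (1) and (2).
- Section 4 proves part (3).
- Section 5 proves part (4) and gives examples, including the answer to the question on van Kampen colimits.
- Section 6 proves part (5).

### Conventions

- Contextual categories and dmcs are small, except for $\mathrm{Set}$, in which every map is a display map. A *set-model* is a weak morphism to $\mathrm{Set}$. Any small family of sets lies in a small full subcategory closed under finite limits, so universal properties among small dmcs also apply to $\mathrm{Set}$.
- For $x\in\mathrm{Ty}(c)$, the corresponding strict display map is $c.x\to c$. The distinguished square over $f:c'\to c$ has top arrow $f.x:c'.f^*x\to c.x$. We write $\ell(a)$ for the length of $a$, and $\mathbf p_a:a\to\partial a$ for its strict display map when $\ell(a)\ge1$.
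- A strict morphism $F$ is a *weak equivalence* if it is an equivalence of dmcs. Equivalently, $F$ is fully faithful and every sort over $Fa$ is isomorphic over $Fa$ to the image of a sort over $a$ [Alm26b, Prop. 3.8].
- $F$ is an *acyclic fibration* if it is fully faithful and surjective on objects. Equivalently, it is fully faithful and each $\mathrm{Ty}(a)\to\mathrm{Ty}(Fa)$ is surjective [Alm26b, Prop. 3.15].

## 2 Splittings of diagrams of display maps

**Definition 2.1.** Let $\mathcal S$ be a contextual category. A *label* of a display map $p:c'\to c$ of $\mathcal S_w$ is a pair $(x,\theta)$, where $x\in\mathrm{Ty}_{\mathcal S}(c)$ and $\theta:c'\to c.x$ is an isomorphism over $c$.

Labels form a presheaf $\mathrm{Lab}_{\mathcal S}$ on $\mathbf D_w(\mathcal S_w)$. A pullback square with bottom arrow $f$ and top arrow $g$ sends $(x,\theta)$ to $(f^*x,\theta')$, where $\theta'$ is the unique arrow over the domain of $f$ with $(f.x)\theta'=\theta g$.

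A *splitting* of a diagram $\chi:D\to\mathbf D_w(\mathcal S_w)$ is a compatible family of labels, that is, an element of

$$
\mathrm{Spl}(\chi)=\lim_{d\in D^{\mathrm{op}}}\mathrm{Lab}_{\mathcal S}(\chi(d)).
$$

A strict display map has the tautological label $(x,\mathrm{id})$. A pullback square between strict display maps is distinguished exactly when it respects these labels. Hence a strict morphism $V:\mathcal A\to\mathcal S$ determines a tautological splitting $\tau_V$ of $V\iota_{\mathcal A}$.

**Remark 2.2.** Splittings pull back along natural transformations of diagrams, restrict along functors $j:D'\to D$, and push forward along strict morphisms $\mathcal S\to\mathcal S'$. These operations commute with one another. Since $\mathrm{Spl}(\chi)$ is a limit over $D^{\mathrm{op}}$, restriction along a final functor is bijective.

Every display map is isomorphic to a strict one, and so has a label. Consequently, a diagram with a cocone on each connected component has a splitting.

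**Lemma 2.3.** Let $G:\mathcal A_w\to\mathcal S_w$ be a weak morphism and $\zeta$ a splitting of $G\iota_{\mathcal A}$. There is a unique pair $(G',\varphi)$ with $G'$ strict, $\varphi:G'\cong G$, and $\varphi^*\zeta=\tau_{G'}$.

We call this pair the *strictification* of $(G,\zeta)$. The construction is that of [Alm26b, §5.1].

*Proof.* We must have $G'(1)=1$, and $\varphi_1$ is the unique possible arrow. Suppose that $G'(\partial a)$ and $\varphi_{\partial a}$ are determined, and let $(x,\theta)$ be the label of $G\mathbf p_a$. The condition $\varphi^*\zeta=\tau_{G'}$ at $\mathbf p_a$ says that

$$
G'(a)=G'(\partial a).\varphi_{\partial a}^*x,\qquad \varphi_a=\theta^{-1}\circ(\varphi_{\partial a}.x).
$$

These formulas determine $G'(a)$ and an isomorphism $\varphi_a$. Naturality forces $G'(f)=\varphi_b^{-1}G(f)\varphi_a$ for $f:a\to b$, which proves uniqueness.

The functor so defined preserves lengths and strict display maps. Compatibility of $\zeta$ shows that the image of a distinguished square respects tautological labels, and so is distinguished. ∎

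In particular, an isomorphism between strict morphisms that respects their tautological splittings is an identity.

**Construction 2.4.** A diagram $\chi$ in $\mathcal C$ is *covering* if every display map is a pullback of some $\chi(d)$. An *atlas* on $\mathcal C$ is a presheaf $T$ with a covering diagram $\int T\to\mathbf D_w(\mathcal C)$ that commutes with the projections to $\mathcal C$. Write $c.x\to c$ for the display map assigned to $x\in T(c)$.

After choosing a terminal object, this is a category with attributes. Let $\langle\mathcal C,T\rangle$ be its associated contextual category [KL18, Prop. 4.4]. Its objects are the lists $(x_1,\dots,x_n)$ with $x_i\in T(1.x_1\cdots x_{i-1})$. Its arrows are defined so that

$$
e:\langle\mathcal C,T\rangle\longrightarrow\mathcal C,\qquad (x_1,\dots,x_n)\longmapsto 1.x_1\cdots x_n
$$

is fully faithful, and its presheaf of sorts is $e^*T$.

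Every display map over $c$ is isomorphic over $c$ to some $c.x\to c$. Since $\mathcal C$ is rooted, induction along towers of display maps shows that $e$ is essentially surjective. It follows that $e$ is an equivalence of dmcs. It also induces an equivalence $\mathbf D\langle\mathcal C,T\rangle\simeq\int T$.

## 3 A characterization of the cofibrations

A strict morphism $F:\mathcal A\to\mathcal B$ acts on sorts by a map $\mathrm{Ty}_{\mathcal A}\to F^*\mathrm{Ty}_{\mathcal B}$. Let

$$
F^\sharp:F_!\mathrm{Ty}_{\mathcal A}\longrightarrow\mathrm{Ty}_{\mathcal B}
$$

be its transpose, where $F_!$ is left Kan extension of presheaves.

**Theorem 3.1.** The following are equivalent:

- (a) $F$ is a cofibration.
- (b) $F^\sharp$ has the left lifting property with respect to epimorphisms of presheaves.
- (c) $F^\sharp$ exhibits $\mathrm{Ty}_{\mathcal B}$ as a coproduct $F_!\mathrm{Ty}_{\mathcal A}\sqcup P$ with $P$ projective.

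*Proof.* **(a) ⇒ (b).** By pulling back, it suffices to consider an epimorphism $\pi:T\to\mathrm{Ty}_{\mathcal B}$ and a map $\alpha:F_!\mathrm{Ty}_{\mathcal A}\to T$ with $\pi\alpha=F^\sharp$. We need a section $\sigma$ of $\pi$ with $\sigma F^\sharp=\alpha$.

Make $T$ an atlas on $\mathcal B_w$ by assigning to $x$ the strict display map of $\pi x$. Put $\mathcal X=\langle\mathcal B_w,T\rangle$, using the distinguished terminal object. Then $e:\mathcal X\to\mathcal B$ is strict, fully faithful and surjective on objects, so it is an acyclic fibration.

Applying the transpose of $\alpha$ to the successive sorts of each context defines a strict morphism $U:\mathcal A\to\mathcal X$ with $eU=F$. By (a), there is a strict $G:\mathcal B\to\mathcal X$ with $eG=\mathrm{Id}$ and $GF=U$. Its action on sorts,

$$
\mathrm{Ty}_{\mathcal B}\longrightarrow G^*e^*T=T,
$$

is the required section.

**(b) ⇒ (a).** Consider strict morphisms $U:\mathcal A\to\mathcal X$ and $V:\mathcal B\to\mathcal Y$, and an acyclic fibration $E:\mathcal X\to\mathcal Y$ with $EU=VF$. Since $E$ is a surjective equivalence of dmcs, there is a weak morphism $G:\mathcal B_w\to\mathcal X_w$ with $EG=V$. There is then a unique isomorphism $\gamma:U\cong GF$ with $E\gamma=\mathrm{id}$.

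As $E$ is fully faithful, lifting a label along $E$ amounts to lifting its underlying sort. Thus splittings of $G\iota_{\mathcal B}$ lying over $\tau_V$ correspond to lifts of $\mathrm{Ty}_{\mathcal B}\to V^*\mathrm{Ty}_{\mathcal Y}$ along the epimorphism

$$
G^*\mathrm{Ty}_{\mathcal X}\longrightarrow V^*\mathrm{Ty}_{\mathcal Y}.
$$

The transpose of $\mathrm{Ty}_{\mathcal A}\to U^*\mathrm{Ty}_{\mathcal X}\cong F^*G^*\mathrm{Ty}_{\mathcal X}$ provides such a lift on $F_!\mathrm{Ty}_{\mathcal A}$. By (b), it extends along $F^\sharp$. We obtain a splitting $\zeta$ of $G\iota_{\mathcal B}$ with

$$
E_*\zeta=\tau_V,\qquad \gamma^*(\zeta|_{\mathcal A})=\tau_U.
$$

The second equality holds because both sides lie over $\tau_{EU}$ and have the same underlying sorts.

Let $(G',\varphi)$ be the strictification of $(G,\zeta)$. Both $(EG',E\varphi)$ and $(V,\mathrm{id})$ are strictifications of $(V,\tau_V)$. Both $(G'F,\varphi F)$ and $(U,\gamma)$ are strictifications of $(GF,\zeta|_{\mathcal A})$. Uniqueness in Lemma 2.3 gives $EG'=V$ and $G'F=U$.

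**(b) ⇔ (c).** Clearly (c) implies (b). Conversely, let $i:X\to Y$ have the lifting property, and choose an epimorphism $R\to Y$ from a coproduct of representables. The induced map $r:X\sqcup R\to Y$ has a section $s$ such that $si$ is the coproduct inclusion. Hence $Y=X\sqcup P$, where $P=s^{-1}(R)$.

The presheaf $P$ is a retract of $r^{-1}(P)$. The latter is a summand of $R$, and so is a coproduct of representables. Therefore $P$ is projective. ∎

**Corollary 3.2.** $\mathcal A$ is cofibrant if and only if $\mathrm{Ty}_{\mathcal A}$ is projective, if and only if the identity functor of each connected component of $\mathbf D(\mathcal A)$ has a cocone.

*Proof.* The initial contextual category has no sorts, so Theorem 3.1 gives the first equivalence. A presheaf is projective exactly when each of its connected components $P$ is a retract of a representable. A cocone on the identity of $\int P$ with vertex $(c,x)$ is the same as a section of $x:\mathcal A(-,c)\to P$. ∎

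For instance, a theory is cofibrant whenever it has a basis in the sense of [Alm26b, Def. 4.1], whether or not that basis is well-founded. This applies to both theories in [Alm26b, Ex. 4.19], including the theory of unbounded chain complexes.

**Theorem 3.3.** The following are equivalent:

- (a) $\mathcal A$ is strictifying.
- (b) $\mathcal A$ is equivalent to a cofibrant object in the 2-category of contextual categories, strict morphisms and natural transformations.
- (c) The restriction of $\iota_{\mathcal A}$ to each connected component of $\mathbf D(\mathcal A)$ has a cocone.

*Proof.* **(a) ⇒ (b).** Take a cofibrant replacement $\mathcal Q\to\mathcal A$ and strictify a weak quasi-inverse.

**(b) ⇒ (c).** Let $G:\mathcal A\to\mathcal Q$ and $E:\mathcal Q\to\mathcal A$ be strict, with $\mathcal Q$ cofibrant and $EG\cong\mathrm{Id}$. A component $K$ of $\mathbf D(\mathcal A)$ is sent by $G$ into a component of $\mathbf D(\mathcal Q)$, which has a cocone by Corollary 3.2. Applying $E$ gives a cocone on $EG\iota_{\mathcal A}|_K\cong\iota_{\mathcal A}|_K$.

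**(c) ⇒ (a).** For any weak morphism $G$, the diagram $G\iota_{\mathcal A}$ has a cocone on each component. Apply Remark 2.2 and Lemma 2.3. ∎

## 4 Colimits and tensor products

Strict colimits and strict tensor products have universal properties of the same form. Each classifies weak morphisms out of the derived construction, together with a splitting of a certain diagram. We first study this situation in general.

### 4.1 Loop-free diagrams and envelopes

**Lemma 4.1.**

1. Loop freeness can be checked on connected components and is invariant under equivalences of dmcs. It passes from $\chi$ to any composite $\chi j$, and to any $\chi'$ admitting a natural transformation $\chi'\Rightarrow\chi$.
2. A diagram with a cocone or a splitting is loop-free.
3. A loop-free diagram in $\mathrm{Set}$ has a cocone.
4. If $M\chi$ is loop-free for every set-model $M$ of $\mathcal C$, then $\chi$ is loop-free.

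*Proof.* For (1), a zigzag stays in one component, and the functors induced between the comma categories preserve monodromy.

For (2), constant diagrams are loop-free, so (1) handles cocones. A splitting with sorts $x_d$ identifies the pullback at $(d,f)$ with $c.f^*x_d$. Under these identifications all arrows of $c\downarrow\chi$ act as identities.

Statement (3) is [Alm26b, Prop. A.6]. The vertex of the cocone is the colimit of the maps $\chi(d)$.

For (4), let a closed zigzag in $c\downarrow\chi$ have monodromy $\alpha$, an automorphism of $p:c'\to c$. Precomposition with $p$ gives a closed zigzag for $M\chi$, where $M=\mathcal C(c',-)$. The relevant fibre is the set of endomorphisms of $c'$ over $c$, and the zigzag acts on it by composition with $\alpha$. Evaluating at the identity gives $\alpha=\mathrm{id}$. ∎

For any diagram $\chi:D\to\mathbf D_w(\mathcal C)$, put

$$
T_\chi(c)=\pi_0(c\downarrow\chi),\qquad j:D\to\textstyle\int T_\chi,\quad d\mapsto(t(d),[d,\mathrm{id}]).
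$$

The comma category $(c,x)\downarrow j$ is the component $x$ itself, so $j$ is final.

**Lemma 4.2.** If $\chi$ is covering and loop-free, then $T_\chi$ carries an atlas $\bar\chi:\int T_\chi\to\mathbf D_w(\mathcal C)$ with $\bar\chi j\cong\chi$.

*Proof.* Fix $x\in T_\chi(c)$. By loop freeness, the pullbacks $f^*\chi(d)$ for $(d,f)\in x$ are identified with one another independently of the connecting zigzag. We can therefore choose a display map $p_x$ over $c$ with pullback squares

$$
\lambda_{d,f}:p_x\to\chi(d)\quad\text{over } f,\qquad (d,f)\in x,
$$

compatible with the arrows of $c\downarrow\chi$. Put $\bar\chi(c,x)=p_x$.

For $g:c'\to c$, there is a unique pullback square $p_{g^*x}\to p_x$ over $g$ whose composite with $\lambda_{d,f}$ is $\lambda_{d,fg}$. It does not depend on $(d,f)$, because $x$ is connected and the $\lambda$ are compatible. Uniqueness gives functoriality.

The squares $\lambda_{d,\mathrm{id}}$ form an isomorphism $\bar\chi j\cong\chi$. In particular, $\bar\chi$ is covering. ∎

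**Definition 4.3.** Let $\chi$ be a diagram in $\mathcal C$. For a contextual category $\mathcal S$, let $\Phi_\chi(\mathcal S)$ be the groupoid of pairs $(G,\zeta)$, where $G:\mathcal C\to\mathcal S_w$ is a weak morphism and $\zeta\in\mathrm{Spl}(G\chi)$. Its arrows are the natural isomorphisms respecting the splittings.

An *envelope* of $\chi$ is a contextual category $\mathcal Y$ with $(\eta,\xi)\in\Phi_\chi(\mathcal Y)$ such that, for every $\mathcal S$, the functor

$$
\mathrm{Cont}(\mathcal Y,\mathcal S)\longrightarrow\Phi_\chi(\mathcal S),\qquad V\longmapsto(V\eta,V_*\xi)
$$

is an equivalence. Here the domain is a set, viewed as a discrete groupoid.

By the Yoneda lemma, two envelopes are isomorphic in $\mathrm{Cont}$, compatibly with $\eta$ up to isomorphism. Lemma 2.3 says that $\mathcal A$ is an envelope of $\iota_{\mathcal A}$.

**Proposition 4.4.** Let $(\mathcal Y,\eta,\xi)$ be an envelope of a covering diagram $\chi$ in $\mathcal C$. Then $\eta:\mathcal C\to\mathcal Y_w$ is an equivalence if and only if $\chi$ is loop-free.

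If $M\chi$ is loop-free for every set-model $M$, then $\eta$ is an equivalence and $\mathcal Y$ is Set-strictifying.

*Proof.* The diagram $\eta\chi$ has a splitting. So if $\eta$ is an equivalence, $\chi$ is loop-free by Lemma 4.1.

Conversely, let $\chi$ be loop-free. Form $\mathcal Y'=\langle\mathcal C,T_\chi\rangle$ using Lemma 4.2, with its equivalence $e:\mathcal Y'_w\to\mathcal C$. Since $j$ is final and $\mathbf D(\mathcal Y')\simeq\int T_\chi$, we have bijections

$$
\mathrm{Spl}(G\chi)\cong\mathrm{Spl}(G\bar\chi)\cong\mathrm{Spl}(Ge\,\iota_{\mathcal Y'}).
$$

They are natural in $G$ and commute with strict morphisms of targets. Precomposition with $e$ therefore gives an equivalence $\Phi_\chi(\mathcal S)\simeq\Phi_{\iota_{\mathcal Y'}}(\mathcal S)$, natural in $\mathcal S$. By Lemma 2.3, $\mathcal Y'$ is an envelope of $\chi$ whose structure morphism is a quasi-inverse of $e$. Uniqueness of envelopes shows that $\eta$ is an equivalence.

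Under the last hypothesis, $\chi$ is loop-free by Lemma 4.1(4). Each $M\chi$ has a cocone, which extends to $M\bar\chi$ because $j$ is final. Hence $Me\,\iota_{\mathcal Y'}$ is loop-free for every $M$. Every set-model of $\mathcal Y'\cong\mathcal Y$ is isomorphic to some $Me$, and so is strictifiable. ∎

**Remark 4.5.** The following observation will show that our diagrams are covering. Let $\mathcal C_\chi\subset\mathcal C$ be the full subcategory of objects joined to a terminal object by a finite tower of pullbacks of maps $\chi(d)$. Taking these pullbacks as display maps makes it a dmc, and the inclusion is a weak morphism.

If the inclusion has a section up to isomorphism, then every display map of $\mathcal C$ is isomorphic to one of $\mathcal C_\chi$. In that case $\chi$ is covering.

### 4.2 Colimits

Let $\mathcal A_\bullet:I\to\mathrm{Cont}$ be a small diagram. Let $\mathcal C$ be the colimit of the $(\mathcal A_i)_w$ in the $(2,1)$-category of dmcs. By [Alm26b, Th. 5.13], it exists and is the homotopy colimit. Its universal pseudo-cocone consists of weak morphisms $\kappa_i:(\mathcal A_i)_w\to\mathcal C$ and coherent isomorphisms $\kappa_u:\kappa_i\cong\kappa_{i'}\mathcal A_u$ for $u:i\to i'$.

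Let $D$ be the Grothendieck construction of $i\mapsto\mathbf D(\mathcal A_i)$. An arrow $(i,p)\to(i',p')$ consists of $u:i\to i'$ and a distinguished square $\mathcal A_u(p)\to p'$. The pseudo-cocone defines a diagram

$$
\chi:D\to\mathbf D_w(\mathcal C),\qquad\chi(i,p)=\kappa_i(p).
$$

**Theorem 4.6.** The diagram $\chi$ is covering, and $\operatorname{colim}\mathcal A_i$ is its envelope via the canonical comparison morphism. Hence the colimit is a homotopy colimit if and only if $\chi$ is loop-free.

*Proof.* The pseudo-cocone factors through $\mathcal C_\chi$. Its universal property gives a section of $\mathcal C_\chi\to\mathcal C$ up to isomorphism, so $\chi$ is covering.

The same universal property identifies $\Phi_\chi(\mathcal S)$, up to equivalence, with the groupoid of pseudo-cocones $(G_i,\gamma_u)$ to $\mathcal S_w$ equipped with splittings $\zeta_i$ of $G_i\iota_{\mathcal A_i}$ that are respected by the $\gamma_u$.

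Replace each $(G_i,\zeta_i)$ by its strictification $G_i'$. Then $\gamma_u$ becomes an isomorphism $G_i'\cong G_{i'}'\mathcal A_u$ respecting tautological splittings, and so is an identity. Thus each object of this groupoid is uniquely isomorphic to a unique strict cocone with its tautological splittings. This is the envelope property. Now apply Proposition 4.4. ∎

### 4.3 Tensor products

A *weak bimorphism* [Alm26b, Def. 7.4] is a functor $N:|\mathcal A|\times|\mathcal B|\to\mathcal C$ satisfying two conditions.

- In each variable, $N$ preserves terminal objects and pullbacks of display maps, and sends display maps to finite composites of display maps. Isomorphisms count as empty composites.
- For $\ell(a),\ell(b)\ge1$, the *gap map*
$$
N(a,b)\longrightarrow P_N(a,b):=N(\partial a,b)\times_{N(\partial a,\partial b)}N(a,\partial b)
$$
is a display map.

By pasting of pullbacks, the gap maps form a diagram

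$$
\mathrm{gap}_N:\mathbf D(\mathcal A)\times\mathbf D(\mathcal B)\longrightarrow\mathbf D_w(\mathcal C).
$$

There is a universal weak bimorphism $H$, with target $\mathcal A_w\otimes^{\mathrm{dmc}}\mathcal B_w$. This dmc is presented by the tensor product of cofibrant replacements [Alm26b, Prop. 7.6], so it is the derived tensor product.

The strict tensor product $\mathcal A\otimes\mathcal B$ represents the set of *strict bimorphisms* [Alm26a, §§3, 7]. Up to the order of the variables, which is immaterial since $\otimes$ is symmetric, these are the functors $N:|\mathcal A|\times|\mathcal B|\to|\mathcal S|$ with the following properties.

- $N(a,b)=1$ when $\ell(a)=0$ or $\ell(b)=0$.
- Each $N(\mathbf p_a,\mathrm{id}_b)$ is a composite of $\ell(b)$ strict display maps. When $P_N(a,b)$ is formed as the distinguished pullback of $N(\mathbf p_a,\mathrm{id}_{\partial b})$, the gap map is a strict display map.
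- Distinguished squares in either variable induce distinguished squares between gap maps.

Induction on lengths and pasting of pullbacks show that a strict bimorphism is a weak one. Its gap diagram has a tautological splitting. In particular, there is a comparison morphism

$$
\eta:\mathcal A_w\otimes^{\mathrm{dmc}}\mathcal B_w\longrightarrow(\mathcal A\otimes\mathcal B)_w.
$$

**Theorem 4.7.** For arbitrary $\mathcal A$ and $\mathcal B$, the diagram $\mathrm{gap}_H$ is covering and $\mathcal A\otimes\mathcal B$ is its envelope via $\eta$. Hence $\eta$ is an equivalence if and only if $\mathrm{gap}_H$ is loop-free.

*Proof.* Put $\chi=\mathrm{gap}_H$, and let $\mathcal C$ be the target of $H$. By induction, $H(\mathbf p_a,\mathrm{id})$ and $H(\mathrm{id},\mathbf p_b)$ are finite composites of pullbacks of gap maps. So $H$ is a weak bimorphism into $\mathcal C_\chi$. Its universal property and Remark 4.5 show that $\chi$ is covering.

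The groupoid $\Phi_\chi(\mathcal S)$ is equivalent to that of weak bimorphisms $N$ into $\mathcal S_w$ with a splitting $\zeta$ of $\mathrm{gap}_N$. It remains to show that there is a unique pair $(N',\varphi)$, with $N'$ a strict bimorphism and $\varphi:N'\cong N$, such that $\varphi^*\zeta$ is tautological.

We use induction on $\ell(a)+\ell(b)$, defining $N'$ on arrows by conjugation with $\varphi$. If either length is zero, $N'(a,b)=1$ and $\varphi_{a,b}$ are forced.

Otherwise, the data at $(\partial a,b)$, $(a,\partial b)$ and $(\partial a,\partial b)$ determine the distinguished pullback $P_{N'}(a,b)$ and an isomorphism $\psi:P_{N'}(a,b)\to P_N(a,b)$. Let $(x,\theta)$ be the label of the gap map of $N$ at $(a,b)$. The requirement on $\varphi^*\zeta$ says exactly that

$$
N'(a,b)=P_{N'}(a,b).\psi^*x,\qquad\varphi_{a,b}=\theta^{-1}\circ(\psi.x).
$$

With these definitions the gap map of $N'$ is a strict display map. Also, $N'(\mathbf p_a,\mathrm{id}_b)$ is a composite of $\ell(b)$ strict display maps, so the induction continues.

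Finally, compatibility of $\zeta$ shows that the induced squares between gap maps are distinguished. This proves the envelope property, and Proposition 4.4 applies. ∎

## 5 Theories with strictifiable set-valued models

### 5.1 Left properness and tensor products

Let $\mathcal E$ be the syntactic category of the theory of a sort with an equality predicate:

$$
\begin{gathered}
\vdash X\ \mathsf{sort},\qquad x,y:X\vdash I(x,y)\ \mathsf{sort},\qquad x:X\vdash r(x):I(x,x),\\
x,y:X,\ u:I(x,y)\vdash x\equiv y:X,\qquad x,y:X,\ u,v:I(x,y)\vdash u\equiv v:I(x,y).
\end{gathered}
$$

It has no sort equations, so it is cofibrant. The diagonal $X\to X\times X$ is a display map, since it is isomorphic to the strict display map of $I$.

**Theorem 5.1.** The following conditions on a contextual category $\mathcal B$ are equivalent:

- (a) $\mathcal B$ is Set-strictifying.
- (b) For every cofibration $\mathcal A\to\mathcal A'$ and strict morphism $\mathcal A\to\mathcal B$, the pushout $\mathcal A'\sqcup_{\mathcal A}\mathcal B$ is a homotopy pushout.
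- (c) Every pushout of a weak equivalence $\mathcal A\to\mathcal B$ along a cofibration is a weak equivalence.
- (d) Every weak morphism $\mathcal B_w\to\mathcal C$ is isomorphic to a strict morphism $\mathcal B\to\mathcal S$ followed by an equivalence $\mathcal S_w\simeq\mathcal C$.
- (e) For every cofibrant $\mathcal A$, the comparison $\mathcal A_w\otimes^{\mathrm{dmc}}\mathcal B_w\to(\mathcal A\otimes\mathcal B)_w$ is an equivalence.
- (f) That comparison is an equivalence for $\mathcal A=\mathcal E$.

When these hold, the pushouts in (b) and the tensor products in (e) are again Set-strictifying.

*Proof.* **(a) ⇒ (b).** Let $F:\mathcal A\to\mathcal A'$ be the cofibration, and let $\chi:D\to\mathbf D_w(\mathcal C)$ be the diagram of Theorem 4.6. By Proposition 4.4, it suffices to show that $M\chi$ is loop-free for every set-model $M$ of $\mathcal C$. This also proves that the pushout is Set-strictifying.

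By Theorem 3.1, $\mathrm{Ty}_{\mathcal A'}=F_!\mathrm{Ty}_{\mathcal A}\sqcup P$ with $P$ projective. Accordingly $D=D_0\sqcup\int P$, where $D_0$ is formed by $\mathbf D(\mathcal A)$, $\mathbf D(\mathcal B)$ and $\int F_!\mathrm{Ty}_{\mathcal A}$. On each component of $\int P$, the diagram has a cocone because the identity functor does.

By (a) and Lemma 4.1(3), $M\chi$ has a cocone on $\mathbf D(\mathcal B)$, which induces one on $\mathbf D(\mathcal A)$. We have $F_!\mathrm{Ty}_{\mathcal A}=T_{F\iota_{\mathcal A}}$, so $\mathbf D(\mathcal A)\to\int F_!\mathrm{Ty}_{\mathcal A}$ is final. The cocone therefore extends to all of $D_0$. Thus $M\chi$ is loop-free.

**(b) ⇒ (c).** If $\mathcal A\to\mathcal B$ is a weak equivalence, the homotopy pushout is $\mathcal A'_w$.

**(c) ⇒ (d).** Let $G:\mathcal B_w\to\mathcal C$ be given. By [Alm26b, Prop. 2.10], we may assume that $\mathcal C=\mathcal X_w$ for a contextual category $\mathcal X$. Choose a cofibrant replacement $\mathcal Q\to\mathcal B$ and strictify its composite with $G$. Factor the result as a cofibration $\mathcal Q\to\mathcal Q'$ followed by an acyclic fibration $\mathcal Q'\to\mathcal X$.

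Put $\mathcal S=\mathcal Q'\sqcup_{\mathcal Q}\mathcal B$. By (c), we have $\mathcal S_w\simeq\mathcal Q'_w\simeq\mathcal C$. The composite $\mathcal B_w\to\mathcal S_w\simeq\mathcal C$ is isomorphic to $G$ after precomposition with the equivalence $\mathcal Q_w\to\mathcal B_w$. It is therefore isomorphic to $G$.

**(d) ⇒ (a).** A set-model $M$ factors through a small full subcategory $\mathcal C\subset\mathrm{Set}$ closed under finite limits. By (d) and Lemma 4.1, $M\iota_{\mathcal B}$ is loop-free in $\mathcal C$. Taking $c=1$ shows that it is loop-free in $\mathrm{Set}$.

**(a) ⇒ (e).** By Theorem 4.7 and Proposition 4.4, it suffices to show that $\mathrm{gap}_N$ is loop-free for every set-valued weak bimorphism $N$. This also proves that $\mathcal A\otimes\mathcal B$ is Set-strictifying.

Each component of $\mathbf D(\mathcal A)$ has a cocone with some vertex $\mathbf p_a$. By Lemma 4.1(1), we need only consider the diagram $\mathrm{gap}_N(\mathbf p_a,-)$ on $\mathbf D(\mathcal B)$. The fibre of

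$$
N(a,b)\longrightarrow N(\partial a,b)\times_{N(\partial a,\partial b)}N(a,\partial b)
$$

over $(u,v)$ is a subset of the fibre of $N(a,b)\to N(a,\partial b)$ over $v$. The transition bijections are restrictions of those for $N(a,-)\iota_{\mathcal B}$. Since $N(a,-)$ is a set-model of $\mathcal B$, all these monodromies are trivial by (a).

**(e) ⇒ (f)** is immediate.

**(f) ⇒ (a).** Let $H$ be the universal weak bimorphism into $\mathcal C=\mathcal E_w\otimes^{\mathrm{dmc}}\mathcal B_w$, and put $J=H(X,-)$. Then $J\iota_{\mathcal B}\cong\mathrm{gap}_H(\mathbf p_X,-)$, which is loop-free by Theorem 4.7.

Let $M$ be a set-model of $\mathcal B$. A set $Z$ with its equality predicate gives a set-model $N_Z$ of $\mathcal E$. For a context $\Gamma$, the set $N_Z(\Gamma)$ is cut out of a finite power of $Z$ by equations between coordinates. It is therefore a limit-preserving functor of $Z$. Hence $(\Gamma,b)\mapsto N_{M(b)}(\Gamma)$ is a weak bimorphism, and it gives a set-model $M'$ of $\mathcal C$ with $M'J\cong M$.

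A closed zigzag in $1\downarrow M\iota_{\mathcal B}$ consists of a closed zigzag in $\mathbf D(\mathcal B)$, with bases $c_1,\dots,c_n$, and compatible elements $z_i\in M(c_i)$. Consider the finite diagram formed by the $J(c_i)$ and the arrows of the zigzag. Its limit can be built from $\prod_iJ(c_i)$ by successively pulling back diagonals $J(c_i)\to J(c_i)^2$. These diagonals are images under $H(-,c_i)$ of a display map of $\mathcal E$, so they are finite composites of display maps. Thus the limit $c$ exists in $\mathcal C$ and is preserved by $M'$.

The limit projections give a closed zigzag in $c\downarrow J\iota_{\mathcal B}$, whose monodromy is trivial. The original monodromy is obtained from this one by applying $M'$ and taking the fibre over $(z_i)_i\in M'(c)$. It is therefore trivial too. ∎

Combining this with [Alm26b, Prop. 7.13], which identifies the category of set-models of a tensor product of dmcs, gives the following.

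**Corollary 5.2.** If $\mathcal A$ is cofibrant and $\mathcal B$ is Set-strictifying, then

$$
\mathbf{Mod}(\mathcal A\otimes\mathcal B)\simeq\mathbf{Mod}(\mathcal A)\otimes\mathbf{Mod}(\mathcal B),
$$

where the right side is the tensor product of locally finitely presentable categories. This holds both for set-valued and for family-valued models. ∎

### 5.2 Some (counter)examples

**Example 5.3 (Set-strictifying but not strictifying).** Let $\mathcal P$ be presented by

$$
\vdash U\ \mathsf{sort},\qquad\vdash V\ \mathsf{sort},\qquad\vdash E\ \mathsf{sort},\qquad e:E\vdash U\equiv V\ \mathsf{sort}.
$$

It is Set-strictifying by [Alm26b, Ex. 6.15]. The sort equation gives a span $\mathbf p_U\leftarrow p\to\mathbf p_V$ in $\mathbf D(\mathcal P)$, where $p$ has codomain $E$.

Suppose this span had a cocone in $\mathbf D_w(\mathcal P_w)$, with vertex $c'\to c$. There would be an arrow $1\to c$. The theory has no closed terms, so $c=1$, and hence $U\cong V$. This fails in a model with $U$ nonempty and $V=E=\varnothing$. By Theorem 3.3, $\mathcal P$ is not strictifying.

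**Example 5.4 (Two Set-strictifying factors do not suffice).** We show that $\mathcal P\otimes\mathcal P$ is not the derived tensor product.

By the cofibrant replacement computed in [Alm26b, Ex. 6.15], a weak model of $\mathcal P$ in a finitely complete category consists of objects $(U,V,E)$ and an isomorphism $E\times U\cong E\times V$ over $E$ that is independent of the $E$-coordinate. Independence is automatic when $E$ is subterminal. Define a model of $\mathcal P$ in the category of its own set-models by

$$
N(U,-)=(2,2,1;\ \mathrm{id}),\qquad N(V,-)=(2,2,1;\ \mathrm{swap}),\qquad N(E,-)=(1,1,\varnothing).
$$

The products of the third model with the first two are both $(2,2,\varnothing)$, and we take the identity between them. This gives a set-valued weak bimorphism $N$.

Take the product of the span in Example 5.3 with itself. Its boundary gives a closed zigzag in $c\downarrow\mathrm{gap}_H$, where

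$$
c=H(E,U)\times H(E,V)\times H(U,E)\times H(V,E).
$$

The set-model classifying $N$ sends $c$ to a point. It sends the monodromy to

$$
N(U,U)\to N(V,U)\to N(V,V)\to N(U,V)\to N(U,U).
$$

The second map is the swap and the others are identities. So $\mathrm{gap}_H$ is not loop-free, and Theorem 4.7 gives the claim.

The colimit of a functor $Z:D\to\mathrm{Set}$ is van Kampen exactly when the groupoid completion of $\int Z$ is equivalent to a set. In [Alm26b, §6.2] it is asked whether this can hold for all $Z:\mathbf D(\mathcal A)\to\mathrm{Set}$ only when $\mathbf D(\mathcal A)$ is a coproduct of filtered categories. The next example answers this, and separates cofibrant from strictifying theories.

It uses finite linear orders, which are known from the analogous problem on exact colimits of abelian groups [Isb68, IM73]. The analysis of tuples below is modelled on the canonical equivalence relations of Erdős and Rado [ER50].

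**Proposition 5.5.** There is a strictifying, non-cofibrant $\mathcal A$ such that every functor $\mathbf D(\mathcal A)\to\mathrm{Set}$ has a van Kampen colimit, although $\mathbf D(\mathcal A)$ is not a coproduct of filtered categories.

*Proof.* Let $\mathcal C$ be a skeleton of finite sets, with every map a display map. Let $R(c)$ be the set of total preorders on $c$, with restriction by inverse image. Put

$$
T=R\ \sqcup\coprod_{p:c'\to c}\mathcal C(-,c).
$$

Make $T$ an atlas by sending each element of $R(c)$ to $\mathrm{id}_c$, and using pullbacks of $p$ on the summand indexed by $p$. Let $\mathcal A=\langle\mathcal C,T\rangle$. Then $\mathbf D(\mathcal A)$ is equivalent to the coproduct of $\int R$ and some categories with terminal objects.

The diagram on $\int R$ has a cocone with vertex $\mathrm{id}_1$, so $\mathcal A$ is strictifying. Every arrow of $\int R$ out of a linear order is injective, so the two arrows from a point to $\{0<1\}$ cannot be coequalized. Thus $\mathbf D(\mathcal A)$ is not a coproduct of filtered categories. A cocone on an identity functor coequalizes all parallel pairs, so $\mathcal A$ is not cofibrant.

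Colimits over a category with a terminal object are van Kampen, so it remains to treat functors $Z$ on $\int R$. The category $L$ of finite linear orders and strictly increasing maps is reflective in $\int R$. The reflection lifts to categories of elements, so we may replace $\int R$ by $L$.

Every span in $L$, and hence in $\int Z$, can be completed to a commutative square. Thus every automorphism of an object $(a,z)$ in the groupoid completion has the form $g^{-1}f$ for parallel arrows $f,g$ out of $(a,z)$. We must show that these are trivial.

View embeddings $a\to\mathbb Q$ as increasing tuples. Write $h\approx h'$ if $Z(h)z=Z(h')z$ in $Z(S)$ for some finite $S\subset\mathbb Q$ containing both images. In that case put $\gamma(h,h')=h'^{-1}h$, which does not depend on $S$. The relation $\approx$ is an equivalence relation, and

$$
\gamma(h',h'')\,\gamma(h,h')=\gamma(h,h'').
$$

Both $\approx$ and $\gamma$ are invariant under order automorphisms of $\mathbb Q$, so they depend only on the order type of the pair. Every $g^{-1}f$ is a value of $\gamma$.

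Call a coordinate *free* if two distinct tuples differing only in that coordinate are equivalent. By invariance and symmetry, this holds for all such pairs if it holds for one. Take three tuples differing only in a free coordinate, listed in increasing order. The three increasing pairs have the same order type, so their common value $\gamma_0$ satisfies $\gamma_0^2=\gamma_0$. Thus changing one free coordinate has $\gamma=1$.

Now suppose $h\approx h'$, and let $I$ be the set of non-free coordinates. By moving the free coordinates of $h'$ slightly, we may assume that none of their values occurs in $h$. This does not change $\gamma(h,h')$.

For $i\in I$, the value $h_i$ must occur in $h'$. Otherwise a small change of $h_i$ would preserve the order type of $(h,h')$, and $i$ would be free. Hence $h(I)\subset h'(I)$. Both tuples are increasing, so $h|_I=h'|_I$.

Each of $h,h'$ can now be moved to their coordinatewise maximum by changing free coordinates one at a time, from last to first. Therefore $\gamma(h,h')=1$. ∎

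**Remark 5.6.** The failure of left properness cannot be repaired by changing the cofibrations: no model structure on $\mathrm{Cont}$ with the same weak equivalences is left proper.

To see this, use the weak equivalence $w$ of [Alm26b, Rem. 3.35]. Its domain has sorts $X$ and $Y(x)$, constants $a,b:X$, and an isomorphism $f:Y(a)\cong Y(b)$, which $w$ turns into an identity. Let $\mathcal O^{++}\to\mathcal O^+$ be the map that identifies two constants of a closed sort. In any such model structure, factor it as a cofibration $\mathcal O^{++}\to\mathcal Z$ followed by a weak equivalence. By faithfulness, the two constants agree in $\mathcal Z$.

Attach $\mathcal Z$ along $(a,b)$ to the domain of $w$. Then $f$ becomes an endomorphism. It is not the identity, as the model with $X=1$, $Y=2$ and $f=\mathrm{swap}$ shows. The pushout of $w$ sends it to the identity, and so is not faithful.

## 6 The model structure and 2-monads

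Let $\mathbf K$ be the following 2-category. An object is a small category with a length function and, for each $a$ of positive length, an arrow $\mathbf p_a:a\to\partial a$ with $\ell(\partial a)=\ell(a)-1$. Morphisms are functors preserving these data, and 2-cells are natural transformations. Let $U:\mathbf{Cont}\to\mathbf K$ be the forgetful 2-functor.

For a finitary 2-monad $\mathsf T$ on a locally finitely presentable 2-category, Lack [Lac07, §4] constructs a model structure on the strict algebras and strict morphisms. Its weak equivalences are the maps that are equivalences in the base. Its acyclic fibrations are those that also have a strict section in the base. Its cofibrant objects are the flexible algebras.

**Theorem 6.1.** The 2-category $\mathbf K$ is locally finitely presentable, and $U$ is strictly 2-monadic for a finitary 2-monad $\mathsf T$. Lack's model structure for $\mathsf T$ is the categorical model structure on $\mathrm{Cont}$.

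*Proof.* The underlying categories of $\mathbf K$ and $\mathbf{Cont}$ are categories of models of finitary essentially algebraic theories, and $U$ forgets part of the structure. So both are locally finitely presentable, and $U$ is a finitary right adjoint between them.

For $X\in\mathbf K$, the power $X^{\mathbf 2}$ by the arrow category exists. Its length-$n$ objects are the commutative ladders between two towers $a\to\partial a\to\cdots$ of length $n$. Its arrows are the commutative squares between the top rungs. This construction preserves limits and filtered colimits, so $\mathbf K$ is locally finitely presentable as a 2-category. Powers in $\mathbf{Cont}$ have the same description [Alm26b, Constr. 3.20]. Thus $U$ preserves them, and the adjunction is a 2-adjunction.

A contextual structure on $X\in\mathbf K$ consists of the following operations:

- an object $1$ of length zero, and arrows $a\to1$;
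- for $f:a\to\partial b$, an object $f^*b$ with $\partial(f^*b)=a$, and an arrow $q:f^*b\to b$ over $f$;
- for such $f,b$, and arrows $g:c\to a$ and $h:c\to b$ with $\mathbf p_bh=fg$, an arrow $\langle g,h\rangle:c\to f^*b$.

The equations say that every length-zero object is $1$, that every arrow to such an object is the chosen one, that the chosen squares are functorial in $f$, and that

$$
\mathbf p\langle g,h\rangle=g,\qquad q\langle g,h\rangle=h,\qquad\langle g,h\rangle k=\langle gk,hk\rangle,\qquad\langle\mathbf p,q\rangle=\mathrm{id}.
$$

Once the lengths are fixed, the arguments of each operation or equation form a set $\mathrm{Hom}_{\mathbf K}(P,X)$ for a fixed $P\in\mathbf K$. The same holds for the outputs of each operation. These hom-functors preserve split coequalizers. So the operations descend uniquely to the coequalizer of a $U$-split pair. The equations, and the strictness of induced maps out of the coequalizer, follow by lifting arguments along the split quotient.

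Beck's theorem now shows that the underlying functor of $U$ is strictly monadic. The comparison 2-functor preserves powers by $\mathbf 2$, so it is also bijective on 2-cells.

It remains to compare the model structures. Let $F:\mathcal A\to\mathcal B$ be a weak equivalence. We construct $G:U\mathcal B\to U\mathcal A$ and $\varepsilon:FG\cong\mathrm{Id}$ by induction on length, starting with $G(1)=1$. Given $G(\partial b)$ and $\varepsilon_{\partial b}$, pull back $\mathbf p_b$ along $\varepsilon_{\partial b}$ and lift the resulting sort, up to isomorphism, to a sort over $G(\partial b)$. This defines $G(b)$ and $\varepsilon_b$. Full faithfulness of $F$ defines $G$ on arrows and gives $GF\cong\mathrm{Id}$. If $F$ is an acyclic fibration, the sorts lift exactly, and we can take $\varepsilon=\mathrm{id}$.

Conversely, let $UF$ have a quasi-inverse $G$ in $\mathbf K$. Every strict display map $p$ of $\mathcal B$ is isomorphic to $F(Gp)$, with $Gp$ strict, so $F$ is an equivalence of dmcs. If $UF$ also has a section, then $F$ is surjective on objects and hence an acyclic fibration.

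The two model structures have the same weak equivalences and acyclic fibrations, so they coincide. ∎

The flexible algebras and strict morphisms form a 2-category biequivalent to $\mathsf T\text{-}\mathrm{Alg}$, the 2-category of strict algebras and pseudomorphisms [BKP89, §4]. By [Alm26b, Prop. 5.12], $\mathsf T\text{-}\mathrm{Alg}$ is therefore biequivalent to the 2-category of dmcs. We make no claim about general pseudoalgebras. In this language, Corollary 3.2 and Theorem 3.3 determine the flexible and the semiflexible $\mathsf T$-algebras.

## References

- **[Alm26a]** D. Almeida, *A monoidal category of dependently sorted algebraic theories II: categorical aspects*, arXiv:2606.00952.
- **[Alm26b]** D. Almeida, *A categorical model structure for generalized algebraic theories*, arXiv:2608.27667.
- **[BH25]** C. Bardomiano Martínez and S. Henry, *Homotopy languages*, preprint, 2025.
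- **[BKP89]** R. Blackwell, G. M. Kelly and A. J. Power, *Two-dimensional monad theory*, J. Pure Appl. Algebra 59 (1989).
- **[Boc20]** R. Bocquet, *Coherence of strict equalities in dependent type theories*, arXiv:2010.14166.
- **[Boc21]** R. Bocquet, *Strictification of weakly stable type-theoretic structures using generic contexts*, arXiv:2111.10862.
- **[Car86]** J. Cartmell, *Generalised algebraic theories and contextual categories*, Ann. Pure Appl. Logic 32 (1986).
- **[ER50]** P. Erdős and R. Rado, *A combinatorial theorem*, J. London Math. Soc. 25 (1950).
- **[IM73]** J. Isbell and B. Mitchell, *Exact colimits*, Bull. Amer. Math. Soc. 79 (1973).
- **[Isb68]** J. Isbell, *A note on exact colimits*, Canad. Math. Bull. 11 (1968).
- **[KL18]** K. Kapulkin and P. L. Lumsdaine, *The homotopy theory of type theories*, Adv. Math. 337 (2018).
- **[Lac07]** S. Lack, *Homotopy-theoretic aspects of 2-monads*, J. Homotopy Relat. Struct. 2 (2007); arXiv:math/0607646.
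- **[LW15]** P. L. Lumsdaine and M. A. Warren, *The local universes model: an overlooked coherence construction for dependent type theories*, ACM Trans. Comput. Log. 16 (2015).
- **[Tay99]** P. Taylor, *Practical Foundations of Mathematics*, Cambridge University Press, 1999.
- **[Voe15]** V. Voevodsky, *A C-system defined by a universe category*, Theory Appl. Categ. 30 (2015).
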